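\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Concentration at a small hole]{A fixed point proof of concentration along a thin spherical hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega_\epsilon$ be a bounded smooth domain in $\R^n$, $n\geq3$, from which a ball of radius $\epsilon$ centered at $\xi_0$ has been removed. Clapp, Faya and Pistoia proved that, if $Q>0$ and $\nabla Q(\xi_0)\neq0$, the problem
\[
-\Delta u=Q(x)u^{\frac{n+2}{n-2}}\quad\text{in }\Omega_\epsilon,\qquad u=0\quad\text{on }\partial\Omega_\epsilon,
\]
has positive solutions which inherit the symmetries of the data and blow up at $\xi_0$ as $\epsilon\to0$. Through Hopf maps, these give solutions of supercritical problems which blow up along a sphere.

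We give a short proof of this theorem. After rescaling, the hole acts on the standard bubble as a point mass. Taking the first moment of this mass as the parameter, we obtain a fixed point equation for an asymptotically constant map, and Schauder's theorem solves it in one step.
\end{abstract}

\maketitle

\section{Introduction}

The motivation for this note is the problem
\begin{equation}\label{general}
-\Delta v=v^{\ell},\quad v>0\quad\text{in }\mathcal D,\qquad v=0\quad\text{on }\partial\mathcal D,
\end{equation}
in a bounded smooth domain $\mathcal D\subset\R^N$, $N\geq3$, with $\ell\geq\frac{N+2}{N-2}$.

Its solvability depends on the shape of $\mathcal D$. There is no solution in a strictly starshaped domain \cite{Po}, and there is always one in an annulus \cite{KW}. At the critical exponent, Coron \cite{Co} showed that a small hole produces a solution. Rey \cite{Re1} and Lewandowski \cite{Le} studied concentration as the hole shrinks, and Bahri and Coron \cite{BC} proved existence whenever $\mathcal D$ has nontrivial $\mathbb Z/2$-homology. Passaseo \cite{Pa} showed that this last result fails for large exponents. Clapp, Faya and Pistoia \cite{CFP} solved some supercritical problems in domains with a thin spherical hole by reducing them to the following critical problem in lower dimension.

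Let $n\geq3$ and let $\Gamma$ be a closed subgroup of $O(n)$. A superscript $\Gamma$ will indicate the $\Gamma$-fixed points of a set, or the $\Gamma$-invariant elements of a function space. Let $\Omega\subset\R^n$ be a $\Gamma$-invariant bounded smooth domain, let $\xi_0\in\Omega^\Gamma$, and let $Q\in C^2(\overline\Omega)$ be $\Gamma$-invariant and positive on $\overline\Omega$. With $p:=\frac{n+2}{n-2}$ and $\Omega_\epsilon:=\{x\in\Omega:|x-\xi_0|>\epsilon\}$, the problem is
\[
(\wp_\epsilon)\qquad
\left\{\begin{array}{ll}
-\Delta u=Q(x)u^{p}&\text{in }\Omega_\epsilon,\\
u>0&\text{in }\Omega_\epsilon,\\
u=0&\text{on }\partial\Omega_\epsilon.
\end{array}\right.
\]
Its solutions will be modeled on the bubbles
\[
U_{\delta,\xi}(x):=\alpha_n\Big(\frac{\delta}{\delta^2+|x-\xi|^2}\Big)^{\frac{n-2}{2}},\qquad\alpha_n:=[n(n-2)]^{\frac{n-2}{4}},
\]
which satisfy $-\Delta U=U^p$ in $\R^n$. Our purpose is to give a simpler proof of the main result of \cite{CFP}, which we state together with the profile of the solutions.

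\begin{theorem}\label{main}
If $\nabla Q(\xi_0)\neq0$, then for every sufficiently small $\epsilon>0$ problem $(\wp_\epsilon)$ has a $\Gamma$-invariant solution $u_\epsilon$, and these solutions concentrate and blow up at $\xi_0$ as $\epsilon\to0$. More precisely,
\[
u_\epsilon-Q(\xi_0)^{-\frac{n-2}{4}}U_{\delta_\epsilon,\xi_\epsilon}\to0\quad\text{in }D^{1,2}(\R^n),
\]
where $\epsilon^{-\frac{n-2}{n-1}}\delta_\epsilon\to d_0>0$ and $\delta_\epsilon^{-1}(\xi_\epsilon-\xi_0)\to\eta_0\in(\R^n)^\Gamma$.
\end{theorem}

The two supercritical applications in \cite{CFP} can be stated together. Let $N=2k$ and $n=k+1$, and define $\mathfrak h:\R^k\times\R^k\to\R^n$ in one of the following ways.
\begin{itemize}
\item[(a)] $k=2,4,8$, $\R^k$ is the algebra of complex numbers, quaternions or Cayley numbers, $\mathfrak h(z_1,z_2):=(|z_1|^2-|z_2|^2,2\overline{z_1}z_2)$, and $\Gamma=\{1\}$.
\item[(b)] $k\geq2$, $\mathfrak h(z_1,z_2):=(|z_1|^2-|z_2|^2,2|z_1||z_2|,0,\dots,0)$, $\Gamma=O(k)$ acts on the last $k$ coordinates, and $\xi_0$ lies on the positive first axis.
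\end{itemize}
Suppose that $0\notin\overline\Omega$. Then $S:=\mathfrak h^{-1}(\xi_0)$ is a $(k-1)$-sphere, and we put $\Theta_\epsilon:=\{z\in\mathfrak h^{-1}(\Omega):\operatorname{dist}(z,S)>\epsilon\}$.

\begin{theorem}\label{super}
For small $\epsilon>0$, problem \eqref{general} with $\mathcal D=\Theta_\epsilon$ and $\ell=\frac{k+3}{k-1}$ has a solution which is constant on the fibers of $\mathfrak h$. These solutions concentrate and blow up along $S$ as $\epsilon\to0$.
\end{theorem}

In \cite{CFP}, Theorem \ref{main} is obtained by a Ljapunov--Schmidt reduction based on the work of Ge, Musso and Pistoia \cite{GMP}. That proof needs pointwise expansions of the projected bubble and of its derivatives, uniform invertibility of a family of linear operators, a contraction argument with $C^1$ dependence on the parameters, a $C^1$ expansion of the reduced energy, a stable critical point of its leading term, and symmetric criticality. We know of no other proof. The related constructions in \cite{KP,CPS} also go through a reduced energy, and the recent one in \cite{GGZ} combines a contraction with a degree argument.

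Our proof is also perturbative, but it replaces these steps by three observations.
\begin{enumerate}
\item If we keep the bubble fixed and move the domain, only one linear operator has to be inverted, and it does not depend on $\epsilon$.
\item Seen on the sphere $\mathbb S^n$, the hole acts as a point mass. Its weight and position are the polar coordinates of its first moment $m\in\R^{n+1}$. With $m$ as the parameter, the limiting solvability condition is just $m=m_0$, for an explicit vector $m_0$.
\item The equations for $m$ and for the remainder then form a fixed point problem for a weakly continuous map which is nearly constant. So we need no Lipschitz estimate, and we never differentiate with respect to a parameter.
\end{enumerate}
Besides standard elliptic theory, we quote only the nondegeneracy of the bubble and Schauder's theorem.

Several ingredients come from earlier work. The profile and the scale $\epsilon^{\frac{n-2}{n-1}}$ are those of \cite{CFP}. The comparison function in Lemma \ref{hole} is essentially the leading term of the expansion in \cite[Lemma 3.1]{GMP}. Normalizing the bubble by a conformal map and looking at first moments is familiar from the prescribed curvature problem; see Chang and Yang \cite{CY}, and also \cite{AGP}. Finding parameters and remainder together by Schauder's theorem is common in gluing constructions; see for example \cite{SWZ}. Our contribution is the choice of the parameter $m$ and the short argument that results.

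Section 2 sets up the fixed point problem. Section 3 contains the estimates and the proof of Theorem \ref{main}. In Section 4 we comment on the hypotheses and deduce Theorem \ref{super}.

\section{The reduction to a fixed point problem}

After translating, and multiplying $u$ by a constant, we may assume that $\xi_0=0$ and $Q(0)=1$. We set $Q:=1$ outside $\overline\Omega$, so that $Q$ is bounded and $|Q(x)-1|\leq C|x|$ in $\R^n$. The vector $\zeta:=\nabla Q(0)$ is $\Gamma$-fixed.

Integrals are taken over $\R^n$, and $\|\cdot\|_r$ is the norm of $L^r(\R^n)$. Let $E:=D^{1,2}(\R^n)$, with inner product $(u,v):=\int\nabla u\cdot\nabla v$ and norm $\|\cdot\|$. Extending functions by zero, we regard each space $H_0^1(D)$ as a subspace of $E$. Put $s:=\frac{p+1}{p}=\frac{2n}{n+2}$. By Sobolev's inequality, $(Kf,v)=\int fv$ defines a bounded operator $K=(-\Delta)^{-1}:L^s(\R^n)\to E$.

Let $U:=U_{1,0}$ and
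\[
\sigma(y):=\frac{(2y,\,1-|y|^2)}{1+|y|^2},\qquad\Psi:=U\sigma:\R^n\to\R^{n+1}.
\]
The map $\sigma$ is the inverse stereographic projection, a homeomorphism of $\R^n$ onto $\mathbb S^n\smallsetminus\{-e_{n+1}\}$. The components $\Psi_j$ are nonzero multiples of $\partial_1U,\dots,\partial_nU$ and $\frac{n-2}{2}U+y\cdot\nabla U$. We shall use two classical results.

\smallskip
\noindent\emph{Nondegeneracy} \cite{Re2,BE}. The solutions $\psi\in E$ of $-\Delta\psi=pU^{p-1}\psi$ form the space $Z:=\operatorname{span}\{\Psi_1,\dots,\Psi_{n+1}\}$.

\smallskip
\noindent\emph{Schauder's theorem} \cite{Sc,Ty}. A weakly sequentially continuous map of a nonempty, closed, bounded, convex subset of a separable Hilbert space into itself has a fixed point. (The weak topology of such a set is compact and metrizable.)

\smallskip
The operator $A\phi:=K(pU^{p-1}\phi)$ on $E$ is self-adjoint, and it is compact because $U^{p-1}\in L^{n/2}(\R^n)$. Since $\ker(I-A)=Z$, the Fredholm alternative shows that
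\[
M:=(I-A+\Pi)^{-1}
\]
exists and is bounded, where $\Pi$ is the orthogonal projection of $E$ onto $Z$.

Next we choose the parameters. Let $H>0$ be the harmonic function in $\Omega$ which equals $|x|^{2-n}$ on $\partial\Omega$. Put $\kappa:=H(0)$ if $n=3$, and $\kappa:=0$ if $n\geq4$. Define
\[
c_n:=(n-2)|\mathbb S^{n-1}|,\qquad b:=\frac2n\int\frac{|y|^2}{1+|y|^2}\,U^{p+1},\qquad m_0:=(b\zeta,\;c_n\alpha_n^2\kappa)\in\R^{n+1}.
\]
The hypothesis $\zeta\neq0$ gives $m_0\neq0$. As $\kappa\geq0$, the ball
\[
\mathcal B:=\{m\in(\R^n)^\Gamma\times\R:|m-m_0|\leq\tfrac12|m_0|\}
\]
does not meet the ray $\{0\}\times(-\infty,0]$. Hence each $m\in\mathcal B$ can be written uniquely as
\begin{equation}\label{polar}
m=c_n\,t\,U(a)^2\sigma(a),\qquad t>0,\quad a\in(\R^n)^\Gamma,
\end{equation}
and $t$ and $a$ are continuous functions of $m$. For small $\epsilon>0$ we set
\begin{equation}\label{scales}
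\lambda:=\epsilon^{\frac{n-2}{n-1}},\qquad\delta:=t^{-\frac1{n-1}}\lambda,\qquad\rho:=\epsilon/\delta,\qquad\text{so that}\quad\rho^{n-2}=t\delta .
\end{equation}
Note that $\delta$ is comparable to $\lambda$, and that $a$ stays bounded, uniformly for $m\in\mathcal B$.

The rescaling $(S_mw)(y):=\delta^{\frac{n-2}{2}}w(\delta(y-a))$ is a unitary operator on $E$. It transforms the equation in $(\wp_\epsilon)$ into
\begin{equation}\label{rescaled}
-\Delta u=qu^p\quad\text{in }D:=a+\delta^{-1}\Omega_\epsilon,\qquad q(y):=Q(\delta(y-a)).
\end{equation}
The hole in $D$ has center $a$ and radius $\rho$. Let $P$ be the orthogonal projection of $E$ onto $H_0^1(D)$, and let $P^\perp:=I-P$. Thus $P^\perp w$ is harmonic in $D$ and equals $w$ outside $D$.

Fix an exponent $\tau$ with $\frac12<\tau<\frac1s$, and let
\[
\mathcal C_\epsilon:=\mathcal B\times\{\phi\in E^\Gamma:\|\phi\|\leq\lambda^\tau\}.
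\]
For $(m,\phi)\in\mathcal C_\epsilon$ we define
\[
u:=P(U+\phi),\qquad R:=qu_+^p-U^p-pU^{p-1}\phi\in L^s(\R^n),
\]
where $u_+:=\max\{u,0\}$, and
\[
T_\epsilon(m,\phi):=\Big(m+\frac1\delta\int R\Psi,\ \ MKR\Big).
\]

\begin{proposition}\label{fixed}
If $(m,\phi)$ is a fixed point of $T_\epsilon$, then $u\in H_0^1(D)$ is a weak solution of $-\Delta u=qu_+^p$ in $D$.
\end{proposition}

\begin{proof}
The first component of the fixed point equation gives $\int R\Psi=0$, that is, $KR\perp Z$. The second reads $(I-A)\phi+\Pi\phi=KR$. Projecting onto $Z$ we get $\Pi\phi=0$, and so
\[
\phi-A\phi=KR=K(qu_+^p)-U-A\phi .
\]
Hence $U+\phi=K(qu_+^p)$, and $(u,\chi)=(U+\phi,\chi)=\int qu_+^p\chi$ for all $\chi\in H_0^1(D)$.
\end{proof}

\begin{proposition}\label{continuous}
For fixed $\epsilon$, the map $T_\epsilon$ is weakly sequentially continuous and takes values in $((\R^n)^\Gamma\times\R)\times E^\Gamma$.
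\end{proposition}

\begin{proof}
Since $a$ is $\Gamma$-fixed, $D$ and $q$ are $\Gamma$-invariant. Therefore $u$ and $R$ are $\Gamma$-invariant, and the vector $\int RU\frac{2y}{1+|y|^2}$ is $\Gamma$-fixed. Moreover, $K$ and $M$ commute with the action of $O(n)$. This proves the second assertion.

We have $P=S_mP_\epsilon S_m^{-1}$, where $P_\epsilon$ is the orthogonal projection onto $H_0^1(\Omega_\epsilon)$. So $m\mapsto P\chi$ is continuous for each $\chi\in E$. Let $m_i\to m$ and $\phi_i\rightharpoonup\phi$, and let $u_i$ and $R_i$ be the corresponding functions. From $(u,\chi)=(U+\phi,P\chi)$ we see that $u_i\rightharpoonup u$. By Rellich's theorem, every subsequence has a further subsequence along which $R_i\to R$ almost everywhere. Since $(R_i)$ is bounded in $L^s(\R^n)$, it converges weakly to $R$. The first assertion follows.
\end{proof}

\section{The asymptotic expansion of the fixed point map}

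It remains to show that $T_\epsilon$ maps $\mathcal C_\epsilon$ into itself. In this section $\epsilon\to0$, and all constants and all symbols $O$ and $o$ are uniform in $(m,\phi)\in\mathcal C_\epsilon$. The effect of the boundary is measured by the function
\[
h:=P^\perp U .
\]
Since $U$ is positive and superharmonic, the maximum principle gives $0\leq h\leq U$.

\begin{lemma}\label{hole}
We have $h(a+z)\leq C\delta(1+|z|^{2-n})$ for all $z\neq0$. For each fixed $z\neq0$,
\[
\delta^{-1}h(a+z)=tU(a)|z|^{2-n}+\alpha_n\kappa+o(1).
\]
\end{lemma}

\begin{proof}
We compare $h$ with the positive harmonic function in $D$ given by
\[
g(a+z):=U(a)\rho^{n-2}|z|^{2-n}+\alpha_n\delta^{n-2}H(\delta z).
\]
On the boundary of the hole, $|z|=\rho\to0$, so both $g$ and $U$ are $(1+o(1))U(a)$. On the outer boundary, $\delta z\in\partial\Omega$ and $|z|\to\infty$, so both are $(1+o(1))\alpha_n|z|^{2-n}$. Thus $h=(1+o(1))g$ uniformly on $\partial D$, and hence uniformly in $D$ by the maximum principle. By \eqref{scales},
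\[
\delta^{-1}g(a+z)=tU(a)|z|^{2-n}+\alpha_n\delta^{n-3}H(\delta z).
\]
This gives the limit, and also the bound in $D$. Outside $D$ we have $h=U$, which is at most $\alpha_n(\rho/|z|)^{n-2}$ in the hole and at most $C\delta^{n-2}$ where $\delta z\notin\Omega$.
\end{proof}

The function $(1+|z|)^{-n-2}(1+|z|^{2-n})$ is integrable, so the lemma implies
\begin{equation}\label{mass}
\int U^ph=O(\lambda).
\end{equation}

\begin{lemma}\label{projection}
We have $\|h\|=O(\lambda^{1/2})$ and $\|P^\perp\Psi_j\|=O(\lambda^{1/2})$ for each $j$. Moreover, $AP^\perp\to0$ in operator norm.
\end{lemma}

\begin{proof}
Let $\chi$ be $U$, or $\Psi_j$, or a fixed element of $C_c^\infty(\R^n)$. Then $|\chi|\leq CU$ and $|\Delta\chi|\leq CU^p$. The maximum principle gives $|P^\perp\chi|\leq Ch$, and so
\[
\|P^\perp\chi\|^2=(\chi,P^\perp\chi)=\int(-\Delta\chi)P^\perp\chi\leq C\int U^ph=O(\lambda).
\]
As $C_c^\infty(\R^n)$ is dense in $E$ and $\|P^\perp\|\leq1$, it follows that $P^\perp\to0$ uniformly on compact subsets of $E$. Since $A$ is compact and self-adjoint, $\|AP^\perp\|=\|P^\perp A\|\to0$.
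\end{proof}

\begin{proposition}\label{expansion}
The following estimates hold:
\[
\|u-U\|=O(\lambda^{1/2}),\qquad\|KR\|=o(\lambda^\tau),\qquad\frac1\delta\int R\Psi=m_0-m+o(1).
\]
\end{proposition}

\begin{proof}
Let $v:=u-U=P\phi-h$. Lemma \ref{projection} gives $\|v\|=O(\lambda^{1/2})$. With $G:=(U+v)_+^p-U^p-pU^{p-1}v$, we write
\[
R=\underbrace{(q-1)U^p-pU^{p-1}h}_{R_0}\ +\ \underbrace{p(q-1)U^{p-1}v}_{R_1}\ -\ \underbrace{pU^{p-1}P^\perp\phi}_{R_2}\ +\ \underbrace{qG}_{R_3}.
\]
We first show that the last three terms are negligible, in the sense that
\begin{equation}\label{negligible}
\|KR_i\|=o(\lambda^\tau)\quad\text{and}\quad\int R_i\Psi=o(\lambda),\qquad i=1,2,3 .
\end{equation}

Since $|q-1|\leq C\lambda(1+|y|)$ and $U^{p-1}\leq C(1+|y|)^{-4}$, we have
\begin{equation}\label{q}
\|(q-1)U^{p-1}\|_{n/2}=O(\lambda).
\end{equation}
H\"older's inequality then gives $\|R_1\|_s=O(\lambda^{3/2})$, which proves \eqref{negligible} for $i=1$.

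For $i=2$ we use Lemma \ref{projection}. It gives $\|KR_2\|=\|AP^\perp\phi\|=o(\lambda^\tau)$ and
\[
\int R_2\Psi_j=(P^\perp\phi,\Psi_j)=(\phi,P^\perp\Psi_j)=O(\lambda^{\tau+1/2})=o(\lambda).
\]

For $i=3$, note that $\gamma(r):=(1+r)_+^p-1-pr$ is $O(r^2)$ for $|r|\leq\frac12$ and $O(|r|^p)$ for $|r|\geq\frac12$. Hence $|\gamma(r)|+|\gamma(r)|^s\leq C(r^2+|r|^{p+1})$. Taking $r=v/U$ and multiplying by $U^{p+1}$, we obtain
\[
\int\big(U|G|+|G|^s\big)\leq C\int\big(U^{p-1}v^2+|v|^{p+1}\big)\leq C\big[(Ah,h)+\|\phi\|^2+\|v\|^{p+1}\big].
\]
The right-hand side is $o(\lambda)$, because $(Ah,h)\leq\|AP^\perp\|\,\|h\|^2$, $2\tau>1$ and $p>1$. As $|\Psi|=U$ and $\frac1s>\tau$, this proves \eqref{negligible} for $i=3$.

Now we turn to $R_0$. Since $0\leq h\leq U$, we have $(U^{p-1}h)^s=U^{p+1}(h/U)^s\leq U^ph$. Therefore \eqref{mass} and \eqref{q} give $\|R_0\|_s=O(\lambda^{1/s})=o(\lambda^\tau)$, and the bound for $\|KR\|$ is proved.

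Finally, dominated convergence in the variable $z=y-a$, together with Lemma \ref{hole}, yields
\begin{equation}\label{leading}
\begin{aligned}
\frac1\delta\int R_0\Psi={}&\int\langle\zeta,y-a\rangle\,U^{p}\Psi\\
&-\int pU^{p-1}\Psi\,\big(tU(a)|y-a|^{2-n}+\alpha_n\kappa\big)+o(1).
\end{aligned}
\end{equation}
These integrals are evaluated by four identities:
\begin{align*}
\int U^p\Psi&=0,&\int\langle\zeta,y\rangle U^p\Psi&=(b\zeta,0),\\
\int pU^{p-1}\Psi\,|y-a|^{2-n}&=c_n\Psi(a),&\int pU^{p-1}\Psi&=-c_n\alpha_ne_{n+1}.
\end{align*}
The first holds because $\int U^p\Psi_j=(U,\Psi_j)=p\int U^p\Psi_j$. The second follows from the radial symmetry of $U$ and the definition of $b$. Since $pU^{p-1}\Psi=-\Delta\Psi$, the third is the representation of $\Psi$ as a Newtonian potential. The fourth is the divergence theorem: the first $n$ components of $\Psi$ are odd, and the radial derivative of $\Psi_{n+1}$ is asymptotic to $(n-2)\alpha_n|y|^{1-n}$ at infinity. By \eqref{polar}, the right-hand side of \eqref{leading} is therefore
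\[
(b\zeta,0)-c_ntU(a)^2\sigma(a)+c_n\alpha_n^2\kappa\,e_{n+1}+o(1)=m_0-m+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{expansion},
\[
T_\epsilon(m,\phi)=\big(m_0+o(1),\ o(\lambda^\tau)\big)\qquad\text{uniformly on }\mathcal C_\epsilon .
\]
Together with Proposition \ref{continuous}, this shows that, for every small $\epsilon$, $T_\epsilon$ is a weakly sequentially continuous map of $\mathcal C_\epsilon$ into itself. Schauder's theorem provides a fixed point $(m_\epsilon,\phi_\epsilon)$, and necessarily $m_\epsilon\to m_0$.

By Proposition \ref{fixed}, the corresponding $\Gamma$-invariant function $u$ solves $-\Delta u=qu_+^p$ in $D$. It is nonzero, since $\|u-U\|\to0$. By standard regularity theory \cite{BK} it is a classical solution, and by the strong maximum principle it is positive in $D$. So $u$ solves \eqref{rescaled}, and $u_\epsilon:=S_{m_\epsilon}^{-1}u$ is a $\Gamma$-invariant solution of $(\wp_\epsilon)$.

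Let $\delta_\epsilon$ and $a_\epsilon$ be the parameters determined by $m_\epsilon$, and put $\xi_\epsilon:=-\delta_\epsilon a_\epsilon$. Then $S_{m_\epsilon}^{-1}U=U_{\delta_\epsilon,\xi_\epsilon}$, and so $\|u_\epsilon-U_{\delta_\epsilon,\xi_\epsilon}\|=\|u-U\|\to0$. The stated limits hold with $d_0:=t(m_0)^{-1/(n-1)}$ and $\eta_0:=-a(m_0)$. In particular, the measures $|\nabla u_\epsilon|^2dx$ converge weakly to $\|U\|^2$ times the Dirac mass at $\xi_0$. Since $u\to U$ in $L^{p+1}(\R^n)$, we also have $\max u_\epsilon\geq c\,\delta_\epsilon^{-(n-2)/2}\to\infty$ for some $c>0$.
\end{proof}

\section{Final remarks}

The hypothesis $\nabla Q(\xi_0)\neq0$ served only to ensure that $m_0\neq0$. For $n=3$ this is automatic, since $\kappa>0$, so in that dimension Theorem \ref{main} holds without it. For $n\geq4$, the vector $m_0=(b\zeta,0)$ points to the equator of $\mathbb S^n$, and \eqref{polar} gives $\eta_0=-\nabla Q(\xi_0)/|\nabla Q(\xi_0)|$, as in \cite{CFP}.

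The shape of the hole was used only in Lemma \ref{hole}. The proof of that lemma needs only that $|z|=(1+o(1))\rho$ on the boundary of the hole. Hence Theorem \ref{main} holds, with the same proof, for smooth $\Gamma$-invariant holes around $\xi_0$ on whose boundary $|x-\xi_0|=(1+o(1))\epsilon$. We use this form for Theorem \ref{super}, because $\mathfrak h$ sends a tube around $S$ to a hole which is only asymptotically round.

\begin{proof}[Proof of Theorem \ref{super}]
In both cases $|\mathfrak h(z)|=|z|^2$, and
\[
\Delta(u\circ\mathfrak h)=4|z|^2\,(\Delta u)\circ\mathfrak h
\]
for smooth $\Gamma$-invariant functions $u$; see \cite{BW} for (a) and \cite{PS} for (b). So $u\circ\mathfrak h$ solves $-\Delta v=v^p$ whenever $u$ is a positive $\Gamma$-invariant solution of $-\Delta u=Qu^p$ with $Q(x):=\frac1{4|x|}$. Here $p=\frac{k+3}{k-1}$ and $\nabla Q(\xi_0)\neq0$.

It remains to identify the hole. Let $r:=|\xi_0|^{1/2}$. The quadratic form $z\mapsto\langle\mathfrak h(z),\xi_0\rangle/|\xi_0|$ is represented by a symmetric involution of $\R^{2k}$, and $S$ is the sphere of radius $r$ in its $+1$ eigenspace. If $x=\mathfrak h(z)$ makes an angle $\theta\in[0,\pi]$ with $\xi_0$, the component of $z$ in this eigenspace has length $|x|^{1/2}\cos(\theta/2)$. Setting $w:=|x|^{1/2}e^{i\theta/2}\in\mathbb C$, we get
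\[
\operatorname{dist}(z,S)=|w-r|,\qquad|x-\xi_0|=|w^2-r^2| .
\]
Thus the $\epsilon$-neighborhood of $S$ is the preimage of the solid obtained by rotating the oval $\{w^2:|w-r|\leq\epsilon\}$ about the axis $\R\xi_0$. This solid is smooth and $\Gamma$-invariant, and $|x-\xi_0|=(1+o(1))2r\epsilon$ on its boundary. The preceding remark, with $2r\epsilon$ in place of $\epsilon$, provides solutions in $\Omega$ minus this solid which concentrate and blow up at $\xi_0$. Their compositions with $\mathfrak h$ are the required solutions.
\end{proof}

\end{document}
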